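# The length of the full transformation semigroup and the number of its subsemigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal T_n$ be the semigroup of all maps from an $n$-element set to itself. We prove that its longest chain of subsemigroups has length asymptotic to $n^n/(e^2-2e+2)$. We also prove that it has $2^{(c+o(1))n^{n-1/2}}$ subsemigroups, for an explicit constant $c=0.3930\ldots$, and that the largest number of generators needed by a subsemigroup is $(c+o(1))n^{n-1/2}$.

## 1. Introduction

Three basic facts are known about the subgroups of the symmetric group $S_n$.

- The longest chain has length $\lceil 3n/2\rceil-b(n)-1$, where $b(n)$ is the binary digit sum of $n$ (Cameron, Solomon and Turull [3]).
- For $n>3$, every subgroup can be generated by $\lfloor n/2\rfloor$ elements (McIver and Neumann [13]).
- There are $2^{n^2/16+o(n^2)}$ subgroups (Roney-Dougal and Tracey [15], proving Pyber's conjecture).

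We find the asymptotic answers to the same three questions for $\mathcal T_n$. Let $\ell(\mathcal T_n)$ be the largest number of strict inclusions in a chain of nonempty subsemigroups. Let $\operatorname{Sub}(\mathcal T_n)$ be the lattice of all subsemigroups, including the empty one. Let $d(n)$ be the least number such that every subsemigroup can be generated by at most $d(n)$ elements.

**Previous results.** Motivated by the chain problem, Brookes, East, Miller, Mitchell and Ruškuc [1] determined the heights of the one-sided congruence lattices of $\mathcal T_n$. For the subsemigroup lattice itself, the best results we know are the lower bounds of Cameron, Gadouleau, Mitchell and Péresse [2, Theorems 4.1 and 9.1]:
$$\ell(\mathcal T_n)\ge (e^{-2}-o(1))\,n^n,\qquad \log_2|\operatorname{Sub}(\mathcal T_n)|,\ d(n)\ \ge\ (0.0835\ldots-o(1))\,n^{n-1/2}.$$
We know of no earlier upper bound for any of these quantities that is asymptotically better than the trivial bound $n^n$.

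The authors of [2] ask whether $\ell(\mathcal T_n)/n^n$ has a limit, and what it is. They also ask whether the number of subsemigroups is exponential in $n^n$. Gray [8, §3.3] asks for $d(n)$.

**Theorem A.**
$$\lim_{n\to\infty}\frac{\ell(\mathcal T_n)}{n^n}=\frac1{e^2-2e+2}=0.2530\ldots.$$

**Theorem B.** Both $\log_2|\operatorname{Sub}(\mathcal T_n)|$ and $d(n)$ are asymptotic to $c\,n^{n-1/2}$, where
$$c=\frac1{\sqrt{2\pi(e-2)}}\left(\frac1{e-1}+\frac1{e^2-2e+2}\right)=0.3930\ldots.$$

In particular, the number of subsemigroups is not exponential in $n^n$.

Both constants come from an extremal problem on set families, solved in Section 3. Section 4 gives the constructions. Section 5 states an estimate on transversals of random partitions, and Section 6 deduces the upper bounds from it. Section 7 proves the estimate.

## 2. Notation and random maps

Maps act on the right of $[n]=\{1,\dots,n\}$. We write $S^1=S\cup\{\mathrm{id}\}$, and $\log$ is the natural logarithm. Throughout, $n$ is large. Put
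$$p=e^{-1},\qquad q=1-p,\qquad r=\frac{p^2}{p^2+q^2}=\frac1{e^2-2e+2},\qquad \kappa=pr+\frac{p^2}{q}.$$
Then
$$r=2pqr+p^2,\qquad \kappa=pqr+p\kappa+p^2.\tag{1}$$
We write $\mu_x$ for the law of a random subset containing each point independently with probability $x$.

A *transversal* of a partition meets every block exactly once. A *partial transversal* meets every block at most once. Let $\pi_k$ be a uniformly random partition of $[n]$ into $k$ blocks. The *rank* of a map is the size of its image. A uniform map of rank $k$ has independent, uniform kernel and image.

Put $w=\sqrt n\log n$. Call $k$ *typical* if at least $n^{n-2}$ maps have rank $k$. Call a partition *ordinary* if its number of singleton blocks is within $w$ of $pn$ and no block has size greater than $\log n$. We use three facts.

**(R1)** At most $n^{n-1}$ maps have atypical rank. Every typical $k$ satisfies $|k-qn|\le w$.

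**(R2)** Uniformly for typical $k$, the partition $\pi_k$ is ordinary with probability $1-n^{-\omega(1)}$.

**(R3)** The largest number $M_n$ of maps of any one rank satisfies
$$M_n\sim \frac{n^n}{\sqrt{2\pi n(e^{-1}-2e^{-2})}}.$$
For $k=qn+O(1)$, there are $(1+o(1))M_n$ maps of rank $k$.

To see (R1) and (R2), take a uniform map. Its rank and its number of singleton kernel blocks have means $qn+O(1)$ and $pn+O(1)$. By the bounded differences inequality, deviations of order $w$ have probability $n^{-\omega(1)}$. A block larger than $\log n$ has probability at most $n/\lceil\log n\rceil!$. Conditioning on a typical rank multiplies probabilities by at most $n^2$.

Fact (R3) is the local limit theorem for the number of occupied urns [10], whose variance here is $(e^{-1}-2e^{-2})n+O(1)$. Note that $\kappa M_n\sim c\,n^{n-1/2}$.

## 3. An extremal problem

Let $J=[N]$, and let $Z\sim\mu_p$ and $A\sim\mu_q$ be independent subsets of $J$. For $\mathcal B\subseteq2^J$ and $m\ge0$, put
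$$\phi_m(\mathcal B)=\mathbb P\bigl(|Z\setminus B|>m\text{ for every }B\in\mathcal B\bigr).$$
For a chain $\varnothing=\mathcal B_0\subseteq\mathcal B_1\subseteq\dots\subseteq\mathcal B_I\subseteq 2^J$, put
$$V_m=\sum_{i=1}^I\mu_q(\mathcal B_i\setminus\mathcal B_{i-1})\,\phi_m(\mathcal B_i).$$
The *lexicographic chain* adds the sets $B$ one at a time, in increasing order of $\sum_{i\in B}2^{N-i}$.

**Lemma 1.** Every chain satisfies $V_0\le r$ and $\sum_{m\ge0}V_m\le\kappa$. For the lexicographic chain, these two quantities tend to $r$ and $\kappa$ as $N\to\infty$.

*Proof.* We use Erdős–Ko–Rado shifting and Frankl's random walk method; see [6].

*Reduction.* As $\phi_m(2^J)=0$, we may append $2^J$ and assume $\mathcal B_I=2^J$. Summation by parts gives
$$V_m=\sum_{i<I}\mu_q(\mathcal B_i)\bigl(\phi_m(\mathcal B_i)-\phi_m(\mathcal B_{i+1})\bigr).$$
Closing a family under subsets does not change $\phi_m$. We may therefore assume that every $\mathcal B_i$ is closed under subsets.

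For $i<j$, consider the shift that replaces $i$ by $j$ in each member containing $i$ but not $j$, unless the result is already a member. It preserves $\mu_q$, closure under subsets, and inclusions between families. It cannot decrease $\phi_m$. Indeed, the sets counted by $\phi_m(\mathcal B)$ and the complements of members of $\mathcal B$ are cross-$(m+1)$-intersecting, and this property survives applying the opposite shift to both families.

Shift the whole chain until it is stable, and put $h(B)=\min\{i:B\in\mathcal B_i\}$. Then
$$|B\cap[i]|\le|B'\cap[i]|\ \text{ for all }i\quad\Longrightarrow\quad h(B)\le h(B').\tag{2}$$
Let $Z^{(m)}$ be $Z$ with its $m$ smallest elements deleted, or $\varnothing$ if $|Z|\le m$. By (2), it minimises $h(B)$ subject to $|Z\setminus B|\le m$. Hence
$$V_m=\mathbb P\bigl(h(Z^{(m)})>h(A)\bigr).$$

*Induction.* For any real function $h$ satisfying (2), define $u(h)=V_0$ and $v(h)=\sum_mV_m$ by the last formula. We show that $u(h)\le r$ and $v(h)\le\kappa$ by induction on $N$. Both vanish for $N=0$.

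Put $Z'=Z\setminus\{1\}$ and $A'=A\setminus\{1\}$. For $B\subseteq J\setminus\{1\}$, put $h_0(B)=h(B)$ and $h_1(B)=h(B\cup\{1\})$. Define
$$\theta=\mathbb P\bigl(h_1(Z')>h_0(A')\bigr),\qquad \omega_m=\mathbb P\bigl(h_0(Z'^{(m)})>h_1(A')\bigr).$$
If $1\notin Z$, the sequence $(Z^{(m)})_{m\geq 0}$ is $(Z'^{(m)})_{m\geq 0}$. Otherwise it is that sequence preceded by $Z$. Conditioning on the point $1$ therefore gives
$$\begin{aligned}u(h)&=pq\,u(h_1)+pq\,u(h_0)+p^2\theta+q^2\omega_0,\\ v(h)&=pq\,u(h_1)+p\,v(h_0)+p^2\theta+q\sum_m\omega_m.\end{aligned}\tag{3}$$

Put $\lambda=(p/q)^2$. We claim that
$$\omega_m\le\lambda^{m+2}\,\mathbb P\bigl(h_0(A')>h_1(Z')\bigr)\le\lambda^{m+2}(1-\theta).\tag{4}$$
By (2), the event defining $\omega_m$ implies that $h_0(Z')>h_1(A')$ and that the walk $|Z'\cap[i]|-|A'\cap[i]|$ reaches $m+2$. Condition on the two initial segments up to the first such time. Their probability is $\lambda^{m+2}$ times their probability with $p$ and $q$ exchanged. Exchanging $p$ and $q$ on the remaining points can only increase the probability of $h_0(Z')>h_1(A')$, since this event is increasing in $Z'$ and decreasing in $A'$. Summing over initial segments proves (4).

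We have $q^2\lambda^2<p^2$ and $q\lambda^2/(1-\lambda)=0.109\ldots<p^2$. So in each line of (3), the last two terms sum to at most $p^2$. The induction now closes by (1).

For the lexicographic chain, (2) holds, $\theta=1$, all $\omega_m$ vanish, and $h_0,h_1$ are again lexicographic. Thus $u_N=2pq\,u_{N-1}+p^2$ and $v_N=pq\,u_{N-1}+p\,v_{N-1}+p^2$. By (1), the limits are $r$ and $\kappa$. ∎

## 4. The lower bounds

Fix $N$, and put $J=[N]$ and $h(B)=\sum_{i\in B}2^{N-i}$. For $y\in\mathcal T_n$, let $a(y)=J\cap\operatorname{im}y$. Let $z(y)$ be the set of points of $J$ that form singleton blocks of $\ker y$. Write $h(y)=h(a(y))$ and
$$\Delta(y)=\min\{|z(y)\setminus B|:B\subseteq J,\ h(B)\le h(y)\}.$$
If $i\in z(y)\setminus a(x)$, then $iy\notin\operatorname{im}(xy)$. Therefore
$$h(x)\le h(y)\quad\Longrightarrow\quad\operatorname{rank}(xy)\le\operatorname{rank}y-\Delta(y).\tag{5}$$
The case $N=1$ is the obstruction used in [2].

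For a uniform map of a given typical rank, the law of $(z(y),a(y))$ tends to $\mu_p\times\mu_q$, by (R1), (R2) and symmetry. In particular, $\mathbb P(\Delta(y)>m)$ tends to the value $V_m$ of the lexicographic chain.

**A long chain.** List the maps with $\Delta(y)\ge1$ by increasing rank, and within each rank by increasing $h$. Suppose that $y=x_1\cdots x_t$, with all factors earlier than $y$. Then $t\ge2$, all factors have the same rank as $y$, and $\operatorname{im}x_t=\operatorname{im}y$. Hence $h(x_{t-1})\le h(y)=h(x_t)$. By (5), $x_{t-1}x_t$ has smaller rank than $y$, a contradiction.

So the initial segments of the list generate a strictly increasing chain. Letting $n\to\infty$ and then $N\to\infty$, Lemma 1 gives $\ell(\mathcal T_n)\ge(r-o(1))n^n$.

**Many generators.** Put $k(y)=\lfloor qn\rfloor-Nh(y)$ and
$$X=\{y:\ k(y)\le\operatorname{rank}y<k(y)+\Delta(y)\}.$$
Suppose that $y=x_1\cdots x_t$, where $t\ge2$ and all these maps lie in $X$. For every $i$,
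$$k(y)\le\operatorname{rank}y\le\operatorname{rank}x_i<k(x_i)+N,$$
so $h(x_i)\le h(y)$. Since $a(y)\subseteq a(x_t)$, we get $h(x_t)=h(y)$. Now (5) gives $\operatorname{rank}(x_{t-1}x_t)<k(x_t)=k(y)$, a contradiction.

It follows that every generating set of $\langle X\rangle$ contains $X$. By (R3), summing over the possible values of $a(y)$ and of $m=\operatorname{rank}y-k(y)$,
$$|X|=\Bigl(\sum_mV_m+o(1)\Bigr)M_n.$$
Distinct subsets of a minimal generating set generate distinct subsemigroups. Lemma 1 therefore gives
$$\log_2|\operatorname{Sub}(\mathcal T_n)|\ge d(n)\ge(\kappa-o(1))M_n.\tag{6}$$

## 5. The transversal estimate

Put $k_0=\lfloor qn-2w\rfloor$, $k_1=\lceil qn+w\rceil$ and $m_*=\lfloor\log^2n\rfloor$. A *flag* is a chain
$$C=(C_{k_0}\subset C_{k_0+1}\subset\dots\subset C_{k_1})$$
of subsets of $[n]$ with $|C_l|=l$. The set $\Omega$ of flags has size at most $2^nn^{k_1-k_0}\le3^n$. Random flags are uniform and independent of the partitions $\pi_k$.

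A *potential* is a function $g:\Omega\to[0,1)$ such that
$$t\le\mathbb P(g(C)<t)\le t+n^{-2}\qquad(0\le t\le1).$$
Given a potential, put
$$\psi_t(T)=\mathbb P\bigl(g(C)<t\mid C_{|T|}=T\bigr).$$

Let $\pi$ be a partition with a typical number $k$ of blocks. Its *defect* $\delta_t(\pi)$ is the least $m\in\{0,\dots,m_*\}$ such that $\pi$ has a partial transversal $T$ with
$$|T|=k-m,\qquad\psi_t(T)\ge t/\log n.$$
If there is no such $m$, the defect is $\infty$. Finally, put
$$\rho_m(t)=\max_{k\text{ typical}}\mathbb P(\delta_t(\pi_k)>m),\qquad D(t)=\sum_{m=0}^{m_*}\rho_m(t).$$

**Proposition 2.** The following hold uniformly over all potentials.

**(a)** There is an absolute constant $K$ such that, for $n^{-2}\le t\le1$ and $0\le m\le m_*$,
$$\rho_m(t)\le Kt^{-1}e^{-m/K}+n^{-2/3}.$$
In particular, $D(t)=O(\log(2/t))$.

**(b)** Let $\varepsilon=1/I$ for an integer $I\ge2$, and let $n$ be large in terms of $\varepsilon$. There are a set $J\subseteq[n]$, of size bounded in terms of $\varepsilon$, and numbers $t_a\in[\varepsilon,1]$ for $a\subseteq J$, such that, writing $a(C)=C_{k_1}\cap J$,
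$$\begin{aligned}\mathbb P\bigl(g(C)<t_{a(C)}\bigr)&=O(\sqrt\varepsilon),\\ \mathbb E\,\rho_0(t_{a(C)})&\le r+O(\sqrt\varepsilon),\\ \mathbb E\,D(t_{a(C)})&\le\kappa+O(\sqrt\varepsilon\log(1/\varepsilon)).\end{aligned}$$
The implied constants are absolute.

We prove this in Section 7.

## 6. The upper bounds

### 6.1 The groupoid of a semigroup

For $S\le\mathcal T_n$, let $G(S)$ consist of the bijections $s|_A:A\to As$, where $A\subseteq[n]$, $s\in S^1$, and $Ass'=A$ for some $s'\in S^1$. This records the strong orbits and Schützenberger groups used in computational semigroup theory [11].

Some power of $ss'$ is the identity on $A$. It follows that $G(S)$ is closed under inverses, composition and restriction to subsets. So it is a groupoid whose objects are the subsets of $[n]$.

If $S\le S'$, then $G(S)\subseteq G(S')$. When this inclusion is strict, either the number of connected components drops, or the group at some object at least doubles in order. Thus a chain of these groupoids has at most
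$$\Gamma_n=2^n(1+\log_2n!)$$
strict inclusions.

### 6.2 Proof of Theorem A

Let $S_0<\dots<S_\ell$ be a chain, and choose $x_i\in S_i\setminus S_{i-1}$. Call $i$ *recurrent* if some element of $S_i^1$ maps $\operatorname{im}x_i$ onto a transversal $T_i$ of $\ker x_i$. In that case $x_i|_{T_i}\in G(S_i)$.

Distinct recurrent indices have distinct triples $(G(S_i),\ker x_i,T_i)$. Indeed, suppose that $i<j$ have the same triple, with transversal $T$. Then $(x_i|_T)^{-1}(x_j|_T)$ lies in $G(S_i)$, so it is the restriction of some $s\in S_i^1$. This gives $x_j=x_is\in S_i$, a contradiction.

The number $B_n$ of partitions of $[n]$ satisfies $B_n^{1/n}=o(n)$. So there are at most $(\Gamma_n+1)2^nB_n=o(n^n)$ recurrent indices.

Fix a typical $k$. Form a digraph on the $k$-sets as follows. For each nonrecurrent $i$ with $x_i$ of rank $k$, draw an arc labelled $i$ from every transversal of $\ker x_i$ to $\operatorname{im}x_i$. The largest label on a directed cycle would be recurrent, so the digraph is acyclic. We can therefore order the $k$-sets so that each such $\operatorname{im}x_i$ precedes every transversal of $\ker x_i$.

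Let $g(C)$ be the proportion of $k$-sets preceding $C_k$. This is a potential, so Proposition 2(b) applies. Suppose that $C_k$ precedes every transversal of $\pi_k$. If $\delta_t(\pi_k)=0$, then some transversal has potential less than $t$, and so $g(C)<t$. Taking $t=t_{a(C)}$, we get
$$\mathbb P(C_k\text{ precedes every transversal of }\pi_k)\le \mathbb P(g(C)<t_{a(C)})+\mathbb E\,\rho_0(t_{a(C)})\le r+O(\sqrt\varepsilon).$$
This bounds the proportion of maps of rank $k$ that occur as nonrecurrent $x_i$. Summing over $k$ and using (R1) gives $\ell\le(r+O(\sqrt\varepsilon)+o(1))n^n$. Together with Section 4, this proves Theorem A. ∎

### 6.3 Containers for generating sets

A *profile* consists of:

- a family of subsets of $[n]$, called *light*, which is closed under supersets;
- a potential $g$ whose values are multiples of $1/|\Omega|$.

A map $y$ *respects* the profile if $g(C')\le g(C)$ whenever, for some $l$,
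$$C'_l\text{ is light}\quad\text{and}\quad C_iy=C'_i\ \text{ for }k_0\le i\le l.\tag{7}$$
As part of the definition of a profile, we require the identity map to respect it. Thus, when $C_l$ is light, $g(C)$ depends only on $C_{k_0},\dots,C_l$.

The *container* of a profile is the set of maps that respect it, have typical rank, and have light image.

**Lemma 3.** Every $S\le\mathcal T_n$ is generated by a subset of a container together with at most $3n^{n-1}$ further maps.

*Proof.* Let $\gamma(A)$ be the number of members of $G(S)$ with domain $A$. Call $A$ light if
$$\gamma(A)<n^{|A|-k_0+1}.$$
By restriction, $\gamma(A\cup\{v\})\le n\gamma(A)$, so supersets of light sets are light. Lightness is constant on components of $G(S)$. A light component consisting of $l$-sets, with $l\le k_1$, has at most $n^{k_1-k_0+1}=e^{o(n)}$ members.

Draw an arc $C\to C'$ whenever (7) holds for some $y\in S^1$ and some $l$. Consider a strong component of this digraph with more than one flag. Let $l$ be the least level at which any of its flags is light. Every arc inside the component satisfies the equalities in (7) up to this level. So the sets $C_l$, for $C$ in the strong component, lie in one component of $G(S)$, which is light. The strong component therefore has probability at most $e^{o(n)}/\binom nl\le n^{-2}$. This bound also holds for single flags.

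Order the strong components so that no arc goes to a later component. Let $g(C)$ be the proportion of flags in components before that of $C$. We obtain a profile respected by all of $S^1$.

It remains to generate the elements of $S$ outside the container.

First, take all elements of $S$ of atypical rank. There are at most $n^{n-1}$.

Second, take at most $2\Gamma_n$ elements generating a subsemigroup with the same groupoid as $S$. This is possible because any missing member of $G(S)$ can be supplied by adding two elements.

Finally, suppose $x\in S$ has typical rank and its image is not light. The maps $x\varphi$, for $\varphi\in G(S)$ with domain $\operatorname{im}x$, form a class of size $\gamma(\operatorname{im}x)\ge n$. These classes partition the elements in question. One representative of each suffices, which adds at most $n^{n-1}$ maps. ∎

### 6.4 The size of a container

The next lemma is a form of Gowers's quasirandomness argument [7].

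**Lemma 4.** Let $S_l$, with $l\ge5$, act transitively on a set, with a transposition in a point stabiliser. Let $\mathcal U,\mathcal V$ be subsets of densities $u>0$ and $v\le1/2$. For uniform $\sigma\in S_l$,
$$\mathbb P(\mathcal U\sigma\subseteq\mathcal V)\le\frac{4v}{u(l-1)}.$$

*Proof.* The functions of mean zero contain neither the trivial nor the sign representation. All their irreducible constituents thus have dimension at least $l-1$. Schur orthogonality and Cauchy–Schwarz give
$$\mathbb E\langle\sigma f,f'\rangle^2\le\|f\|_2^2\|f'\|_2^2/(l-1)$$
for $f,f'$ of mean zero. So the density of $\mathcal U\sigma\cap\mathcal V$ has mean $uv$ and variance at most $uv/(l-1)$. Inclusion forces a deviation of at least $u/2$. Apply Chebyshev's inequality. ∎

**Lemma 5.** Every container has at most $(\kappa+o(1))M_n$ elements.

*Proof.* Fix $\varepsilon$, and take $J$ and $t_a$ from Proposition 2(b). Call the numbers
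$$t_{a,i}=2^{-i}t_a\qquad(a\subseteq J,\ 0\le i\le\lceil\log_2n\rceil)$$
*thresholds*. There are $O_\varepsilon(\log n)$ of them, all in $[n^{-2},1]$. Whenever $\delta_t(\pi)$ is finite, fix a partial transversal $T_t(\pi)$ witnessing its value.

*Step 1: discarding exceptional maps.* Discard a member $y$ of the container if one of the following holds:

1. $\delta_t(\ker y)=\infty$ for some threshold $t$;
2. $\psi_{1/n}(\operatorname{im}y)>1/4$;
3. for some threshold $t$, the set $A'=T_t(\ker y)\,y$ is light and $\psi_t(A')\le1/2$.

Let $y$ be uniform of a given typical rank. Case 1 has probability $O_\varepsilon(n^{-2/3}\log n)$, by Proposition 2(a). Case 2 has probability at most $8/n$, by Markov's inequality.

For case 3, fix $t$ and condition on $\ker y$. Put $T=T_t(\ker y)$ and $l=|T|$. Then $A'$ is a uniform $l$-set, and given $A'$, the restriction $y|_T$ is a uniform bijection onto it.

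Let $\mathcal U$ consist of the chains $C_{k_0}\subset\dots\subset C_l=T$ having some extension to a flag with $g<t$. Its density is at least $\psi_t(T)\ge t/\log n$. Let $\mathcal V$ consist of the corresponding chains ending at $A'$, all of whose extensions have $g<t$. Its density is at most $\psi_t(A')$. If $y$ respects the profile and $A'$ is light, then $\mathcal Uy\subseteq\mathcal V$. By Lemma 4, the probability that $y$ is discarded in case 3 for this $t$ is at most
$$\frac{4\log n}{t(l-1)}\,\mathbb E\,\psi_t(A')=O\Bigl(\frac{\log n}n\Bigr).$$

In total we discard $O_\varepsilon(n^{n-2/3}\log n)=o(M_n)$ maps.

*Step 2: passing to a random flag.* Let $x_k$ be the proportion of maps of rank $k$ that lie in the container and are not discarded. It suffices to prove
$$\sum_{k\text{ typical}}x_k\le\kappa+O(\sqrt\varepsilon\log^2(1/\varepsilon))+o(1).\tag{8}$$

If $\psi_{1/n}(A)\le1/4$, let $i(A)$ be the least $i$ with $\psi_{t_{A\cap J,i}}(A)\le1/4$. Put $t(A)=t_{A\cap J,i(A)}$. Let $E_k$ be the event that all of the following hold:

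- $C_k$ is light and $t=t(C_k)$ is defined;
- $\delta=\delta_t(\pi_k)$ is finite;
- either $C_{k-\delta}$ is not light, or $\psi_t(C_{k-\delta})>1/2$.

Given its kernel and image, a uniform map sends a fixed partial transversal to a uniform subset of its image of the same size. Hence $x_k\le\mathbb P(E_k)$.

Given $C_k$, the event $a(C)=C_k\cap J$ is independent of $E_k$ and has probability $1-o(1)$, uniformly. Let $E_k'$ be its intersection with $E_k$. Then $x_k\le(1+o(1))\mathbb P(E_k')$.

*Step 3: counting along the flag.* As in Lubell's proof of Sperner's theorem, we count how often these events occur along one flag. Put
$$\Psi^i_l=\mathbb P\bigl(g(C)<t_{a(C),i}\mid C_l,\dots,C_{k_1}\bigr).$$
For each $i$, this is a nonnegative martingale as $l$ decreases. Its mean $s_i$ satisfies
$$s_i=O\bigl(\min(\sqrt\varepsilon,2^{-i})\bigr),$$
by Proposition 2(b) and the definition of a potential. When $C_l$ is light, $g(C)$ depends only on the levels up to $l$, and so $\Psi_l^i=\psi_{t_{a(C),i}}(C_l)$.

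Given $C$, *mark* a pair $(i,l)$ in either of two cases:

- $l$ is the largest level at which $C$ is not light, and either $i=0$ or $\Psi^{i-1}$ exceeds $1/4$ at some level;
- $\Psi^i$ completes at level $l$ an upcrossing from at most $1/4$ to more than $1/2$.

If $E_k'$ holds and $i=i(C_k)$, then some pair $(i,l)$ with $k-\delta\le l<k$ is marked. The first case applies when $C_{k-\delta}$ is not light, by minimality of $i$. Otherwise the second case applies.

The partitions are independent of $C$. So a marked pair $(i,l)$ contributes at most
$$\sum_{\substack{k\text{ typical}\\ l<k\le l+m_*}}\mathbb P\bigl(\delta_{t_{a(C),i}}(\pi_k)\ge k-l\bigm| C\bigr)\le D(t_{a(C),i})$$
to $\sum_k\mathbb P(E_k'\mid C)$.

There is at most one mark of the first kind with $i=0$. Doob's maximal and upcrossing inequalities bound the expected number of other marks with index $i$ by $4s_{i-1}+4s_i$, where $s_{-1}=0$. Also $D(t_{a,i})=O(i+\log(1/\varepsilon))$, by Proposition 2(a). Therefore
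$$\sum_k\mathbb P(E_k')\le\mathbb E\,D(t_{a(C)})+O\Bigl(\sum_{i\ge0}\min(\sqrt\varepsilon,2^{-i})\bigl(i+\log(1/\varepsilon)\bigr)\Bigr).$$
Proposition 2(b) now gives (8). ∎

**Proof of Theorem B.** There are at most $2^{2^n}|\Omega|^{|\Omega|}=2^{o(M_n)}$ profiles. The number of sets of at most $3n^{n-1}$ maps is $2^{O(n^{n-1}\log n)}=2^{o(M_n)}$. Lemmas 3 and 5 thus give
$$\log_2|\operatorname{Sub}(\mathcal T_n)|\le(\kappa+o(1))M_n.$$
Combine this with (6) and (R3). ∎

## 7. Proof of Proposition 2

We first reduce questions about partitions to questions about words over three letters. Part (a) then follows from an entropy argument, and part (b) from a regularity argument and Lemma 1.

### 7.1 Random matchings

**Lemma 6.** Let $j$ be large and $\log j\le b\le j^{1/10}$. Let $\mathcal A$ contain a proportion at least $e^{-b}$ of the $j$-subsets of $[2j]$. The probability that a uniform perfect matching has no transversal in $\mathcal A$ is $O(b^2/j)$.

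*Proof.* Identify $j$-sets with the middle layer of $\{\pm1\}^{2j}$. Let $f$ be the indicator of $\mathcal A$, scaled to have mean $1$. Let $F$ be its average over the transversals of the random matching. Then $\mathbb EF=1$ and $\mathbb EF^2=\langle f,Qf\rangle$. Here $Q$ is the Markov operator that matches a set uniformly with its complement, then swaps along each edge independently with probability $1/2$.

Functions on the middle layer decompose into pairwise nonisomorphic irreducible $S_{2j}$-modules $W_0,\dots,W_j$. The module $W_i$ is the restriction of the Specht module spanned by the permuted copies of the polynomial
$$\chi_i=\prod_{a=1}^i(x_{2a-1}-x_{2a});$$
see [5]. Since $Q$ commutes with $S_{2j}$, it acts on $W_i$ as a scalar.

Evaluate $Q\chi_i$ at $(1,-1,1,-1,\dots)$. The scalar is
$$\mathbb E\prod_{a\le i}\frac{\sigma_{2a-1}+\sigma_{2a}}2,$$
where the odd points are matched uniformly with the even points, and $\sigma_v$ is the random sign of the edge containing $v$. A term of the expansion survives only if its points form a union of edges. So the scalar is $0$ for odd $i$. For $i=2s$ it is
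$$4^{-s}\binom{2s}s\Big/\binom js\le\binom js^{-1}.$$

Next we bound the component $f_i$ of $f$ in $W_i$. The $L^2$ norm of $\chi_i$ on the cube is at most its norm on the layer, because $\binom{2j-2i}{j-i}/\binom{2j}j\ge4^{-i}$. By Schur's lemma, the same holds for every polynomial in its Specht module.

Bonami's inequality [14] gives $\|P\|_b\le b^{i/2}\|P\|_2$ on the cube, for $P$ of degree $i$. The layer has measure at least $1/(2j+1)$, and $b\ge\log j$. So on the layer, $\|f_i\|_b=O(b^{i/2}\|f_i\|_2)$. Since $\|f\|_{b/(b-1)}\le e$, Hölder's inequality gives
$$\|f_i\|_2^2=\langle f,f_i\rangle\le e\|f_i\|_b,\qquad\text{and hence}\qquad\|f_i\|_2^2=O(b^i).$$
Using also $\|f\|_2^2\le e^b$, we obtain
$$\operatorname{Var}F\le O(1)\sum_{1\le s\le b}\Bigl(\frac{b^2s}j\Bigr)^s+e^b\binom j{\lceil b\rceil}^{-1}=O(b^2/j).$$
Apply Chebyshev's inequality. ∎

### 7.2 From partitions to words

Fix a typical $k$, and condition on the block sizes of $\pi_k$. By (R2), we may assume that they are ordinary. Let $j$ be the number of nonsingleton blocks.

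Define a word $\tau\in\{0,1,*\}^n$ as follows. Put $1$ on the singleton blocks, put $*$ on two uniformly chosen points of each other block, and put $0$ elsewhere. Then $\tau$ is uniform among words with $k-j$ ones and $2j$ stars. The frequencies of $1$, $*$ and $0$ tend to
$$p=0.367\ldots,\qquad2(q-p)=0.528\ldots,\qquad3p-1=0.103\ldots.$$

Let $\mathcal A$ be a family of $(k-m)$-sets, where $0\le m\le m_*$. Call $\tau$ *good for $\mathcal A$* if there are sets $U_1\subseteq\tau^{-1}(1)$ and $U_0\subseteq\tau^{-1}(0)$, with $|U_1|\le m$ and $|U_0|\le m_*$, such that at least $2^{2j}e^{-\log^4n}$ members $T$ of $\mathcal A$ satisfy
$$T\setminus\tau^{-1}(*)=(\tau^{-1}(1)\setminus U_1)\cup U_0.\tag{9}$$

**Lemma 7.** Conditional on a good word $\tau$, the probability that $\pi_k$ has no partial transversal in $\mathcal A$ is $O(\log^8n/n)$.

*Proof.* Fix $U_0$ and $U_1$. The conditional law of the partition is invariant under permutations of the zeros and under permutations of the stars. So the points of $U_0$ lie in distinct blocks, except with probability $O(m_*^2\log n/n)$.

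On that event, select these blocks and $m-|U_1|$ further nonsingleton blocks at random. Let $j_0=|U_0|+m-|U_1|\le2m_*$ be the number selected. By symmetry, their stars form a uniform $2j_0$-subset $W$ of the stars. The other blocks induce a uniform perfect matching on the remaining stars.

Every $T\in\mathcal A$ satisfying (9) contains exactly $j-j_0$ stars. It is a partial transversal of $\pi_k$ if it avoids $W$ and its stars form a transversal of this matching.

Identify these sets $T$ with their sets of stars. Reveal the points of $W$ one at a time, keeping only the members that avoid them. By subadditivity of entropy, a family of at least $2^Ne^{-2\log^4n}$ subsets of an $N$-set has only $O(\log^4n)$ points lying in more than $3/4$ of its members. Avoiding any other point, and deleting it from the ground set, at most halves the density.

Thus, except with probability $O(\log^6n/n)$, at least $2^{2(j-j_0)}e^{-2\log^4n}$ members avoid $W$. Apply Lemma 6 with $b=2\log^4n$. ∎

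### 7.3 Proof of part (a)

**Lemma 8.** There is an absolute constant $K'$ with the following property. If $\mathcal A$ has density $\beta>0$ among the $(k-m)$-sets, then $\tau$ fails to be good for $\mathcal A$ with probability at most $\beta^{-1}e^{1-m/K'}$.

*Proof.* Let $\alpha>0$ be the failure probability, and put $H=1+\log(1/(\alpha\beta))$. We derive a contradiction from $m\ge K'H$, for large $K'$. This assumption gives $H\le\log^2n$. We use a sequential coupling in the style of Marton [12].

Let $\tau$ now be uniform among the words that are not good. Let $T$ be uniform in $\mathcal A$, regarded as a binary word. Let $\nu,\nu'$ be their overall letter frequencies. Let $\nu_i,\nu_i'$ be the laws of their $i$th letters, each given its own earlier letters. Using total variation distance, put
$$\xi_i=\|\nu_i-\nu\|+\|\nu_i'-\nu'\|.$$
Under any coupling,
$$\sum_i\mathbb E\,\xi_i^2=O(H\log n),\qquad\sum_i\mathbb P(\xi_i>1/100)=O(H).\tag{10}$$
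To see this, let $\bar\nu_i$ be the letter frequencies of $\tau$ in positions $i,\dots,n$. The chain rule for relative entropy and Pinsker's inequality give $\sum_i\mathbb E\|\nu_i-\bar\nu_i\|^2\le\log(1/\alpha)$. Hoeffding's inequality for sampling without replacement gives
$$\mathbb P(\|\bar\nu_i-\nu\|>x)\le\min\bigl(1,\ 6e^{H-2x^2(n-i+1)}\bigr).$$
The same estimates hold for $T$, with $\beta$ in place of $\alpha$. Together they imply (10).

Generate the two words together, one position at a time. If $\xi_i>1/100$, draw the two letters independently. Otherwise draw $\tau_i$ from $\nu_i$. Put $T_i=\tau_i$ if $\tau_i\ne*$. If $\tau_i=*$, put $T_i=1$ with probability
$$\frac{\nu_i'(1)-\nu_i(1)}{\nu_i(*)}=\frac12+O(\xi_i+m/n),$$
which lies in $[0,1]$. Given the joint past, the two letters have laws $\nu_i$ and $\nu_i'$. So both words have the required distributions.

Write $\operatorname{Ent}$ for entropy. The chain rule and (10) give
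$$\operatorname{Ent}(T\mid\tau)=\sum_i\operatorname{Ent}(T_i\mid\tau_{\le i},T_{<i})\ge2j\log2-O\Bigl(\sum_i\mathbb E\xi_i^2+\frac{m^2}n\Bigr)\ge2j\log2-O(\log^3n).$$

Let $U$ be the set of non-star positions where the words differ. By (10), $\mathbb E|U|=O(H)\le m/2$ when $K'$ is large. Hence $\operatorname{Ent}(U)=O(\log^3n)$, and
$$\operatorname{Ent}(T\mid\tau,U)\ge2j\log2-O(\log^3n).$$
Let $N(\tau,U)\le2^{2j}$ count the members of $\mathcal A$ consistent with $\tau$ and $U$. The nonnegative variable $\log(2^{2j}/N(\tau,U))$ has mean $O(\log^3n)$. By Markov's inequality, with positive probability it is at most $\log^4n$ and also $|U|\le m$. In that case $\tau$ is good, a contradiction. ∎

The $(k-m)$-sets with $\psi_t\ge t/\log n$ have density at least $t/2$, because $\psi_t$ has mean at least $t$. Applying Lemmas 7 and 8 to this family, together with (R2), proves Proposition 2(a).

### 7.4 A hitting lemma

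Let $X$ be a word with independent letters, equal to $1,*,0$ with probabilities $q-\frac15,\ \frac25,\ p-\frac15$. Obtain $Y$ from $X$ by changing each star independently to $0$ or to $1$, each with probability $1/4$. The pair $(X_i,Y_i)$ has maximal correlation less than $1$, since the bipartite graph of its support is connected.

A function of a random word is *$(R,\alpha)$-resilient* if conditioning on the values of at most $R$ letters always changes its mean by at most $\alpha$.

We use the following theorem of Hązła, Holenstein and Mossel [9, Theorem 3.3], which does not require equal marginals.

> Let $(X_i,Y_i)$ be independent pairs with a fixed finite distribution of maximal correlation less than $1$. For each $\mu\in(0,1]$ there are $R_0,\alpha_0,\eta_0>0$, independent of the number of coordinates, with the following property. If $f(X)$ and $f'(Y)$ take values in $[0,1]$, have mean $\mu$, and have all Fourier coefficients of degrees $1,\dots,R_0$ at most $\alpha_0$ in absolute value, then $\mathbb E f(X)f'(Y)\ge\eta_0$.

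The Fourier condition follows from $(R_0,\alpha_0)$-resilience. By scaling the functions down, means at least $\mu$ suffice.

**Lemma 9.** For each $\mu\in(0,1]$ there are $R,\alpha,\eta>0$ with the following property. If $f(X)$ and $f'(Y)$ take values in $[0,1]$ and have means at least $\mu$, and $f'(Y)$ is $(R,\alpha)$-resilient, then $\mathbb E f(X)f'(Y)\ge\eta$.

*Proof.* Take $R_0,\alpha_0,\eta_0$ for $\mu/2$. If $f$ is not $(R_0,\alpha_0)$-resilient, then fixing at most $R_0$ letters suitably raises its mean by a positive constant. Repeating this makes $f$ resilient after fixing at most $R_1$ letters, where $R_1$ depends only on $\mu$.

With probability bounded below in terms of $\mu$, both $X$ and $Y$ take the fixed values at these positions. Put $R=R_0+R_1$ and $\alpha=\min(\alpha_0,\mu)/2$. The restriction of $f'$ is then $(R_0,\alpha_0)$-resilient, with mean at least $\mu/2$. Apply the theorem to the two restrictions. ∎

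### 7.5 Proof of part (b)

The reduction to boundedly many coordinates is in the spirit of Dinur, Friedgut and Regev [4]. Take $R,\alpha,\eta$ from Lemma 9 with $\mu=\varepsilon/2$. We may assume $\alpha\le\varepsilon$.

*Step 1: choosing $J$.* Given $J$, call $a\subseteq J$ *regular* if, for all $1\le i\le I$ and all $u\subseteq U\subseteq[n]\setminus J$ with $|U|\le R$,
$$\bigl|\mathbb P(g<i\varepsilon\mid a(C)=a,\ C_{k_1}\cap U=u)-\mathbb P(g<i\varepsilon\mid a(C)=a)\bigr|\le\alpha/3.$$

Start with $J=\varnothing$. While $a(C)$ is irregular with probability greater than $\varepsilon$, add to $J$ one witnessing set $U$ for each irregular $a$. For bounded $|J|$ and large $n$, every pattern $u$ has conditional probability at least $4^{-R}$. So each round increases
$$\sum_{i=1}^I\mathbb E\bigl[\mathbb P(g<i\varepsilon\mid a(C))^2\bigr]$$
by at least $\varepsilon4^{-R}\alpha^2/9$. This sum is at most $I$. The process therefore stops, with $|J|$ bounded in terms of $\varepsilon$.

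Let $\mathcal B_i$ be the family of regular $a$ with $\mathbb P(g<i\varepsilon\mid a(C)=a)\ge\varepsilon$. Then $\varnothing=\mathcal B_0\subseteq\dots\subseteq\mathcal B_I$, and $\mathcal B_I$ consists of all the regular sets.

*Step 2: comparison with the extremal problem.* We claim that, for $1\le i\le I$ and $m$ bounded in terms of $\varepsilon$,
$$\rho_m(i\varepsilon)\le\phi_m(\mathcal B_i)+\varepsilon+o(1).\tag{11}$$

Put $t=i\varepsilon$, and take the word $\tau$ of Section 7.2. The law of $z=J\cap\tau^{-1}(1)$ tends to $\mu_p$. So, except with probability $\phi_m(\mathcal B_i)+o(1)$, some $b\in\mathcal B_i$ has $|z\setminus b|\le m$. Condition on $\tau|_J$ and fix such a $b$. Let $\tau'$ be the rest of the word.

For a word $\omega$ on $[n]\setminus J$, call a $(k-m)$-set $T$ *admissible* if $T\cap J=b$, and $T$ contains all the ones and none of the zeros of $\omega$. Let $F(\omega)$ be the average of $\psi_t$ over the admissible sets, or $0$ if there are none.

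Suppose that $\omega'$ is obtained by randomly changing some stars of $\omega$ to zeros and ones, by a rule invariant under permutations of the stars. Then
$$\mathbb E F(\omega')\le F(\omega).\tag{12}$$
Indeed, a uniform admissible set for $\omega'$, conditional on one existing, is by symmetry a uniform admissible set for $\omega$.

Take the words $X,Y$ of Section 7.4 on $[n]\setminus J$. Condition on the letters of $Y$ in a set $U$ with $|U|\le R$. Admissible sets for $Y$ exist with probability $1-o(1)$. Choose one, $T$, uniformly. Given $T\cap U=u$, symmetry makes $T$ uniform subject to $T\cap(J\cup U)=b\cup u$. The conditional mean of $\psi_t(T)$ is therefore
$$\mathbb P\bigl(g<t\mid C_{k-m}\cap(J\cup U)=b\cup u\bigr).$$
Replacing $C_{k-m}$ by $C_{k_1}$ changes this by $o(1)$, since their difference avoids $J\cup U$ with probability $1-o(1)$. As $b\in\mathcal B_i$ is regular, it follows that $F(Y)$ is $(R,\alpha)$-resilient and has mean at least $\varepsilon/2$.

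If the event $F(X)<\eta$ had probability at least $\varepsilon/2$, then Lemma 9 and (12) would give
$$\eta\le\mathbb E\bigl[\mathbf 1_{F(X)<\eta}F(Y)\bigr]\le\mathbb E\bigl[\mathbf 1_{F(X)<\eta}F(X)\bigr]<\eta.$$
Hence $\mathbb P(F(X)<\eta)<\varepsilon/2$.

Now couple $X$ with $\tau'$, by first choosing the letter counts of $X$. With probability $1-o(1)$, it has more zeros and more ones than $\tau'$. In that case, obtain $X$ by filling uniformly chosen stars of $\tau'$. If $F(\tau')<\eta/2$, then (12) and Markov's inequality give $F(X)<\eta$ with conditional probability at least $1/2-o(1)$. Consequently
$$\mathbb P(F(\tau')<\eta/2)\le\varepsilon+o(1).$$

Suppose that $F(\tau')\ge\eta/2$. Then a proportion at least $\eta/4$ of the admissible sets satisfy $\psi_t\ge\eta/4\ge t/\log n$. The number of admissible sets is $\binom{2j+O_\varepsilon(1)}{j+O_\varepsilon(1)}\ge2^{2j}/n$. So $\tau$ is good for the family $\{\psi_t\ge t/\log n\}$, with $U_1=z\setminus b$ and $U_0=b\cap\tau^{-1}(0)$. Lemma 7 now proves (11).

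*Step 3: choosing the numbers $t_a$.* Call $i$ *large* if $i=1$ or $\mu_q(\mathcal B_i\setminus\mathcal B_{i-1})\ge\sqrt\varepsilon$. For $a\in\mathcal B_i\setminus\mathcal B_{i-1}$, put
$$t_a=\begin{cases}i\varepsilon&\text{if $i$ is large},\\(i-1)\varepsilon&\text{otherwise.}\end{cases}$$
For irregular $a$, put $t_a=\varepsilon$.

For $a\in\mathcal B_i\setminus\mathcal B_{i-1}$, we have $\mathbb P(g<(i-1)\varepsilon\mid a(C)=a)<\varepsilon$. There are at most $1+\varepsilon^{-1/2}$ large indices. Each event $(i-1)\varepsilon\le g<i\varepsilon$ has probability at most $\varepsilon+n^{-2}$. Thus
$$\mathbb P(g(C)<t_{a(C)})=O(\sqrt\varepsilon).$$

The law of $a(C)$ tends to $\mu_q$. Let $V_m$ be the quantities of Section 3 for the chain $(\mathcal B_i)$. By (11),
$$\mathbb E\,\rho_m(t_{a(C)})\le V_m+\sqrt\varepsilon\sum_{i=1}^I\bigl(\phi_m(\mathcal B_{i-1})-\phi_m(\mathcal B_i)\bigr)+O(\varepsilon)\le V_m+O(\sqrt\varepsilon).$$
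For $m=0$, Lemma 1 gives the second assertion of (b).

For the third, sum this bound over $m<2K\log(1/\varepsilon)$ and use Lemma 1 again. Since $t_a\ge\varepsilon$, part (a) shows that the remaining values of $m$ contribute $O(\varepsilon)+o(1)$. This proves Proposition 2, and completes the proofs of Theorems A and B. ∎

## References

1. M. Brookes, J. East, C. Miller, J. D. Mitchell and N. Ruškuc, *Heights of one- and two-sided congruence lattices of semigroups*, arXiv:2310.08229.
2. P. J. Cameron, M. Gadouleau, J. D. Mitchell and Y. Péresse, *Chains of subsemigroups*, Israel J. Math. 220 (2017); arXiv:1501.06394.
3. P. J. Cameron, R. Solomon and A. Turull, *Chains of subgroups in symmetric groups*, J. Algebra 127 (1989).
4. I. Dinur, E. Friedgut and O. Regev, *Independent sets in graph powers are almost contained in juntas*, Geom. Funct. Anal. 18 (2008).
5. Y. Filmus, *An orthogonal basis for functions over a slice of the Boolean hypercube*, Electron. J. Combin. 23 (2016).
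6. P. Frankl, *The shifting technique in extremal set theory*, in Surveys in Combinatorics 1987, Cambridge University Press.
7. W. T. Gowers, *Quasirandom groups*, Combin. Probab. Comput. 17 (2008).
8. R. D. Gray, *The minimal number of generators of a finite semigroup*, arXiv:1307.8280.
9. J. Hązła, T. Holenstein and E. Mossel, *Product space models of correlation: between noise stability and additive combinatorics*, Discrete Analysis 2018:20; arXiv:1509.06191.
10. H.-K. Hwang and S. Janson, *Local limit theorems for finite and infinite urn models*, Ann. Probab. 36 (2008); arXiv:math/0604397.
11. S. A. Linton, G. Pfeiffer, E. F. Robertson and N. Ruškuc, *Groups and actions in transformation semigroups*, Math. Z. 228 (1998).
12. K. Marton, *A simple proof of the blowing-up lemma*, IEEE Trans. Inform. Theory 32 (1986).
13. A. McIver and P. M. Neumann, *Enumerating finite groups*, Quart. J. Math. Oxford 38 (1987).
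14. R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014, Chapter 9.
15. C. M. Roney-Dougal and G. Tracey, *Subgroups of symmetric groups: enumeration and asymptotic properties*, arXiv:2503.05416.
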